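\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sdef}{sdef}
\DeclareMathOperator{\SP}{SP}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mi}{\mathfrak m}
\newcommand{\Rees}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\mathbf e}

\begin{document}

\title[Asymptotic Betti numbers of symbolic powers]{Asymptotic Betti numbers of symbolic powers of square-free monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

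\begin{abstract}
Let $I$ be a square-free monomial ideal of symbolic analytic spread $d+1$. The Betti numbers of its symbolic powers are known to be eventually quasi-polynomial. We prove that their leading coefficients do not oscillate: the limit $k_i=\lim_{n\to\infty}\beta_i(I^{(n)})/n^d$ exists for every $i$. It is a weighted sum of Betti numbers of Gorenstein toric rings, so that $k_i=k_{d-i}$ and $k_i\geqslant\binom di k_0$. The symbolic defect of $I$ also has a constant leading coefficient. For arbitrary monomial ideals, in contrast, the leading coefficient of $\beta_0(I^{(n)})$ can be any periodic function with positive rational values.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_r]$ be a polynomial ring over a field $K$, let $\mi=(x_1,\ldots,x_r)$, and let $I$ be a nonzero proper homogeneous ideal. The symbolic power $I^{(n)}$ is the intersection of the primary components of $I^n$ at the minimal primes of $I$. We write $\beta_i$ for the $i$-th total Betti number over $S$, and $\mu=\beta_0$.

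Kodiyalam \cite{K} showed that $\beta_i(I^n)$ is a polynomial in $n$ for $n\gg0$, of degree less than the analytic spread $\ell$ of $I$. Thus $\beta_i(I^n)/n^{\ell-1}$ converges. Herzog and Welker \cite{HW} studied these limits and conjectured that their ratios are bounded below by binomial coefficients.

For a monomial ideal, the symbolic Rees algebra is finitely generated by a theorem of Herzog, Hibi and Trung \cite{HHT}. This shows that $\beta_i(I^{(n)})$ is eventually a quasi-polynomial, that is, a polynomial with periodic coefficients. The degree of $\mu(I^{(n)})$ is one less than the symbolic analytic spread, which was bounded by Dao and Monta\~no \cite{DM} and described polyhedrally by H\`a and Nguyen \cite{HN}. In the square-free case, Hoa, Kimura, Terai and Trung \cite{HKTT} proved that this degree is also the eventual value of $\pd I^{(n)}$. For other monomial ideals $\pd I^{(n)}$ can oscillate \cite{NT}.

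These results give the order of growth. They leave open whether Kodiyalam's limits exist for symbolic powers of square-free monomial ideals. To our knowledge this has not been decided even for the number of generators. The difficulty is that the symbolic Rees algebra is usually not generated in degree one, and $\mu(I^{(n)})$ depends on the parity of $n$ already for $I=(xy,xz,yz)$.

We answer the question affirmatively and compute the limits. Let $\SP(I)$ be the symbolic polyhedron of $I$. For a bounded face $F$, let $L_F$ be the lattice of integer vectors parallel to $F$, let $J_F\subset S$ be the toric ideal of $L_F$, and let $\vol(F)$ be the volume of $F$ with respect to $L_F$.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $I$ be a square-free monomial ideal, and let $d$ be the largest dimension of a bounded face of $\SP(I)$. For every $i\geqslant0$,
$$\beta_i(I^{(n)})=k_i\,n^d+O(n^{d-1}),\qquad k_i=\sum_F\vol(F)\,\beta_i(S/J_F),$$
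where $F$ runs over the bounded faces of dimension $d$. Each $S/J_F$ is Gorenstein of codimension $d$.}
\medskip

The last assertion makes the Betti numbers asymptotically symmetric. It also gives the symbolic analogue of the Herzog--Welker inequalities.

\medskip
\noindent{\bf Corollary \ref{symmetry}.} {\it For $0\leqslant i\leqslant d$ we have $k_i=k_{d-i}$ and $k_i\geqslant\binom di k_0>0$. In particular, the ratio of the last nonzero Betti number of $I^{(n)}$ to $\mu(I^{(n)})$ tends to $1$.}
\medskip

Our second result shows that square-freeness cannot be dropped, and determines all possible leading coefficients.

\medskip
\noindent{\bf Theorem \ref{periodic}.} {\it Let $f\colon\N\to\R$ be periodic and not identically zero. There exist a monomial ideal $I$ in some polynomial ring over $K$ and an integer $k\geqslant 0$ with $\mu(I^{(n)})=f(n)n^k+O(n^{k-1})$ if and only if all values of $f$ are positive rational numbers.}
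\medskip

The symbolic defect $\sdef(I,n)=\mu(I^{(n)}/I^n)$ was introduced in \cite{GGSV}. Drabkin and Guerrieri \cite{DG} proved that it is eventually quasi-polynomial when the symbolic Rees algebra is Noetherian, and Oltsik \cite{O} found its order of growth for several classes of monomial ideals. Its degree can be smaller than $d$, so the next result needs an argument beyond Theorem \ref{main}.

\medskip
\noindent{\bf Theorem \ref{defect}.} {\it Let $I$ be a square-free monomial ideal. Either $\sdef(I,n)=0$ for $n\gg0$, or $\sdef(I,n)=c\,n^k+O(n^{k-1})$ for some integer $k\geqslant0$ and some rational number $c>0$.}
\medskip

The proof of Theorem \ref{main} has two steps. First, $\beta_i(I^{(n)})$ is a sum of shifted Ehrhart functions of bounded faces of $\SP(I)$. Such a function oscillates in its leading term only when the affine hull of the face contains no lattice point. The key observation, Lemma \ref{key}, is that this never happens for a \emph{maximal} bounded face. Second, the same lemma identifies the simplicial complexes that compute the multigraded Betti numbers of $I^{(n)}$ near $nF$ with those of $S/J_F$.

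Two ideas used here come from elsewhere. The greedy subtraction in Lemma \ref{key} is familiar from compressed polytopes \cite{OH,Su}. The comparison of complexes is a form of the correspondence of Bayer and Sturmfels \cite{BS} between lattice modules and lattice ideals.

Section 1 fixes notation and states the results we quote. Section 2 contains the proofs of Theorems \ref{main} and \ref{periodic}. Section 3 treats the symbolic defect and cover ideals of graphs.

\section{Preliminaries}

Our general references are \cite{BH,MS}. All monomial ideals are nonzero and proper. We write $\e_1,\ldots,\e_r$ for the unit vectors. For $C\subseteq\{1,\ldots,r\}$ and $z\in\R^r$, put $\e_C=\sum_{j\in C}\e_j$ and $z(C)=\sum_{j\in C}z_j$. Inequalities between vectors are coordinatewise.

\subsection{Affine semigroup rings}
Let $H$ be an affine semigroup. The multigraded prime ideals of $K[H]$ correspond to the faces $\Phi$ of the cone $\R_{\geqslant0}H$, and the quotient by such a prime is $K[H\cap\Phi]$. We need the theorems of Hochster and of Danilov and Stanley.

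\begin{lem}[{\cite[Theorem 6.3.5]{BH}}]\label{HDS}
Let $H$ be a positive normal affine semigroup. Then $K[H]$ is Cohen--Macaulay. Its canonical module is the ideal spanned by the elements of $H$ in the relative interior of $\R_{\geqslant0}H$.
\end{lem}

\subsection{Betti numbers}
We compute $\Tor_i^S(M,K)$ as the Koszul homology $H_i(x_1,\ldots,x_r;M)$. Let $A$ be an integer matrix with $r$ columns, all lying in an affine semigroup $H$. Make $K[H]$ an $S$-algebra by sending $x_j$ to the monomial with exponent $A\e_j$. The Koszul complex in degree $y$ is the augmented chain complex of
$$\Delta_y(H)=\{\tau\subseteq\{1,\ldots,r\}\mid y-A\e_\tau\in H\}.$$
Hence
\begin{equation}\label{koszul}
\Tor_i^S(K[H],K)_y\cong\widetilde H_{i-1}(\Delta_y(H);K).
\end{equation}

\subsection{Rational polytopes}
For a rational polytope $G\subset\R^r$, let $E_G(n)=|nG\cap\Z^r|$. This is a quasi-polynomial of degree $\dim G$. Let $L_G$ be the lattice of integer vectors parallel to $\aff(G)$. We normalize $\vol(G)$ so that $L_G$ has covolume one; a point has volume one.

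\begin{lem}\label{ehrhart}
Let $G$ be a rational polytope.
\begin{enumerate}
\item If $\aff(G)$ contains a lattice point, then
$$E_G(n)=\vol(G)n^{\dim G}+O(n^{\dim G-1}).$$
\item If the affine hull of every $j$-dimensional face of $G$ contains a lattice point, then the coefficient of $n^j$ in $E_G(n)$ is constant.
\end{enumerate}
\end{lem}

Part (1) is the usual lattice point estimate. Part (2) is due to McMullen \cite{Mc}; see also \cite{BI}.

\subsection{Symbolic polyhedra}
Let $I$ be a monomial ideal. By \cite{HHT}, the symbolic Rees algebra $\Rees=\bigoplus_{n\geqslant0}I^{(n)}t^n$ is the ring of the finitely generated semigroup
$$\Sigma=\{(a,n)\in\N^{r+1}\mid x^a\in I^{(n)}\}.$$
The \emph{symbolic polyhedron} (compare \cite{CEHH}) is
$$\SP(I)=\{z\in\R^r\mid (z,1)\in\R_{\geqslant0}\Sigma\}.$$
Its recession cone is $\R^r_{\geqslant0}$. So a face is unbounded if and only if its recession cone contains some $\e_j$. Faces of $\SP(I)$ are always taken to be nonempty. For a bounded face $G$, let $\Sigma_G$ be the set of elements of $\Sigma$ in the cone over $G\times\{1\}$.

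The following lemma is the multigraded form of the argument in \cite{K}.

\begin{lem}\label{filtration}
The $\Rees$-module $T_i=\bigoplus_n\Tor_i^S(I^{(n)},K)$ has a finite $\Z^{r+1}$-graded filtration in which every quotient is a shift of $K$ or of some $K[\Sigma_G]$, with $G$ a bounded face of $\SP(I)$.
\end{lem}

\begin{proof}
We have $T_i=H_i(x_1,\ldots,x_r;\Rees)$, so $T_i$ is finitely generated and annihilated by $\mi$. Take a multigraded prime filtration. Each prime in it corresponds to a face of $\R_{\geqslant0}\Sigma$ containing no $(\e_j,0)$. Such a face meets the hyperplane $n=0$ only at the origin. It is therefore either $\{0\}$ or the cone over a bounded face of $\SP(I)$.
\end{proof}

Now let $I$ be square-free, with minimal primes $P_C=(x_j\mid j\in C)$ for $C\in\C$. Then $I^{(n)}=\bigcap_{C\in\C}P_C^n$, and $\SP(I)$ is defined by
\begin{equation}\label{system}
z(C)\geqslant1\quad(C\in\C),\qquad z_j\geqslant0\quad(1\leqslant j\leqslant r).
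\end{equation}
Moreover, $\Sigma$ consists of all lattice points of its cone. Lemma \ref{filtration} gives bounded faces $G_1,\ldots,G_p$ and integers $n_1,\ldots,n_p$, depending on $i$, such that
\begin{equation}\label{sum}
\beta_i(I^{(n)})=\sum_{q=1}^pE_{G_q}(n-n_q)\qquad\text{for }n\gg0.
\end{equation}

For a face $F$, let $\T_F$ be the set of those inequalities in \eqref{system} that are equalities on all of $F$. We call them \emph{tight}, and write them as $A_Fz\geqslant b_F$. The entries of $A_F$ and $b_F$ are $0$ or $1$, and
$$\aff(F)=\{z\mid A_Fz=b_F\},\qquad L_F=\ker A_F\cap\Z^r.$$
The face $F$ is bounded if and only if $A_F$ has no zero column. In that case put $H_F=A_F\N^r$. Then $K[H_F]=S/J_F$, where
$$J_F=(x^u-x^v\mid u,v\in\N^r,\ u-v\in L_F)$$
is a prime ideal of height $\dim F$. It is homogeneous for the positive grading in which $\deg x_j$ is the sum of the $j$-th column of $A_F$.

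\section{Betti numbers of symbolic powers}

Up to and including Remark \ref{char}, the ideal $I$ is square-free. A \emph{maximal bounded face} is a bounded face of $\SP(I)$ that lies in no larger bounded face.

\begin{lem}\label{key}
Let $F$ be a maximal bounded face. Every nonnegative integer vector in $A_F\R^r$ belongs to $H_F$. In particular, $H_F$ is normal and $\aff(F)$ contains a lattice point.
\end{lem}

\begin{proof}
Write $A=A_F$. Let $y=Au$ be a nonzero nonnegative integer vector, with $u\in\R^r$. Let $G$ be the face of $\SP(I)$ obtained by turning the inequalities in $\T_F\setminus\supp(y)$ into equalities. Then $F\subseteq G$.

Choose $p$ in the relative interior of $F$. All inequalities outside $\T_F$ are strict at $p$. Since $A(p+\varepsilon u)=b_F+\varepsilon y$, the point $p+\varepsilon u$ lies in $G\setminus F$ for small $\varepsilon>0$. By maximality of $F$, the face $G$ is unbounded, so its recession cone contains some $\e_j$. This means that
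$$\supp(A\e_j)\subseteq\supp(y).$$
The column $A\e_j$ is nonzero because $F$ is bounded. Its entries are $0$ or $1$, so $y-A\e_j$ is again a nonnegative integer vector in $A\R^r$. Induction on the sum of the coordinates gives $y\in H_F$.

Thus $H_F$ is the set of integer points of a rational cone, and is normal. Taking $y=b_F=Ap$, we find $v\in\N^r$ with $Av=b_F$. This $v$ lies in $\aff(F)$.
\end{proof}

\begin{lem}\label{gorenstein}
If $F$ is a maximal bounded face, then $K[H_F]$ is Gorenstein.
\end{lem}

\begin{proof}
Write $A=A_F$, $b=b_F$ and $H=H_F$. The relative interior of $\R_{\geqslant0}H$ consists of the vectors $A\lambda$ with all $\lambda_j>0$. Choose $p$ in the relative interior of $F$ and let $Z=\{j\mid p_j=0\}$. The vector
$$g=b+A\e_Z=A(p+\e_Z)$$
is in the relative interior of $\R_{\geqslant0}H$, and it belongs to $H$ by Lemma \ref{key}. By Lemma \ref{HDS}, it suffices to show that $y-g\in H$ whenever $y=A\lambda\in H$ with all $\lambda_j>0$.

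For $j\in Z$ the inequality $z_j\geqslant0$ is tight on $F$. So $\lambda_j$ is a coordinate of $y$, and hence a positive integer. It follows that $y'=\sum_{j\notin Z}\lambda_jA\e_j$ is an integer vector. Both $y'$ and $b=Ap$ are strictly positive combinations of the columns outside $Z$, so they have the same support. As $b$ has entries $0$ or $1$, we get $y'\geqslant b$. Therefore
$$y-g=(y'-b)+\sum_{j\in Z}(\lambda_j-1)A\e_j$$
is a nonnegative integer vector in $A\R^r$. It lies in $H$ by Lemma \ref{key}.
\end{proof}

\begin{lem}\label{multiplicity}
Let $F$ be a maximal bounded face. In a filtration of $T_i$ as in Lemma \ref{filtration}, exactly $\beta_i(S/J_F)$ quotients are shifts of $K[\Sigma_F]$.
\end{lem}

\begin{proof}
Write $A=A_F$ and $b=b_F$, and define $\pi(a,n)=Aa-nb$ on $\Z^{r+1}$. The kernel $\Lambda$ of $\pi$ is the group generated by $\Sigma_F$. The image of $\pi$ is $A\Z^r$, because $b\in H_F$.

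Localize at the set $W$ of monomials with exponents in $\Sigma_F$. This kills $K$ and every $K[\Sigma_G]$ with $G\not\supseteq F$. By maximality, the only surviving quotients are the shifts of $K[\Sigma_F]$. Each becomes a shift of $K[\Lambda]$, which is one-dimensional in the degrees of one coset of $\Lambda$ and zero elsewhere. So the number we want is
\begin{equation}\label{cosets}
\sum_{(a,n)}\dim_K\Tor_i^S(\Rees_W,K)_{(a,n)},
\end{equation}
where $(a,n)$ runs over representatives of $\Z^{r+1}/\Lambda$.

We have $\Rees_W=K[\Sigma']$, where
$$\Sigma'=\{(a,n)\in\Z^{r+1}\mid\pi(a,n)\geqslant0\}.$$
Indeed, all other inequalities defining $\Sigma$ are satisfied after adding a large multiple of a lattice point in the relative interior of the cone over $F\times\{1\}$.

Fix $(a,n)$ and put $y=\pi(a,n)$. For every $\tau$, the vector $y-A\e_\tau$ lies in $A\Z^r$. By Lemma \ref{key}, it is nonnegative if and only if it belongs to $H_F$. Hence
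$$\Delta_{(a,n)}(\Sigma')=\Delta_y(H_F).$$
By \eqref{koszul}, the sum \eqref{cosets} equals
$$\sum_{y\in A\Z^r}\dim_K\Tor_i^S(K[H_F],K)_y=\beta_i(S/J_F).\qedhere$$
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Let $I$ be a square-free monomial ideal, and let $d$ be the largest dimension of a bounded face of $\SP(I)$. For every $i\geqslant0$,
$$\beta_i(I^{(n)})=k_i\,n^d+O(n^{d-1}),\qquad k_i=\sum_F\vol(F)\,\beta_i(S/J_F),$$
where $F$ runs over the bounded faces of dimension $d$. Each $S/J_F$ is Gorenstein of codimension $d$.
\end{thm}

\begin{proof}
In \eqref{sum}, the faces of dimension less than $d$ contribute $O(n^{d-1})$. A bounded face $F$ of dimension $d$ is maximal, so it occurs $\beta_i(S/J_F)$ times by Lemma \ref{multiplicity}. By Lemmas \ref{key} and \ref{ehrhart}(1), each occurrence contributes $\vol(F)n^d+O(n^{d-1})$. The last assertion is Lemma \ref{gorenstein}.
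\end{proof}

\begin{cor}\label{symmetry}
For $0\leqslant i\leqslant d$ we have $k_i=k_{d-i}$ and $k_i\geqslant\binom di k_0>0$. In particular, the ratio of the last nonzero Betti number of $I^{(n)}$ to $\mu(I^{(n)})$ tends to $1$.
\end{cor}

\begin{proof}
Let $F$ be a bounded face of dimension $d$. The minimal free resolution of the Gorenstein ring $S/J_F$ is self-dual of length $d$, which gives $k_i=k_{d-i}$. Localizing it at $J_F$ gives a free resolution of the residue field of a $d$-dimensional regular local ring. Hence $\beta_i(S/J_F)\geqslant\binom di$. Since $k_0=\sum_F\vol(F)$, the inequalities follow.

By \cite{HKTT}, $\pd I^{(n)}=\dim(\Rees/\mi\Rees)-1$ for $n\gg0$. This number is $d$, so the last assertion follows from $k_d=k_0$.
\end{proof}

The first example shows that the second coefficient can oscillate.

\begin{exm}
Let $I=(xy,xz,yz)$. The maximal bounded faces are the three segments joining $(\frac12,\frac12,\frac12)$ to the permutations of $(0,1,1)$. Each has volume $\frac12$, so $k_0=k_1=\frac32$. The exponents of the minimal generators of $I^{(n)}$ are the permutations of $(j,n-j,n-j)$ with $0\leqslant j\leqslant n/2$. Thus $\mu(I^{(n)})$ is $\frac32n+1$ for even $n$ and $\frac32n+\frac32$ for odd $n$.
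\end{exm}

The second shows that the inequalities in Corollary \ref{symmetry} can be strict.

\begin{exm}\label{matrix}
Let $I$ be the intersection of the six primes generated by the rows and by the columns of a generic $3\times3$ matrix $(x_{ij})$. On a bounded face, an entry vanishes if neither its row nor its column is tight.

If all rows or all columns are tight, the face lies in the Birkhoff polytope $B$ of doubly stochastic matrices. If at most one column is tight, a non-tight row would have sum at most $1$, so all rows are tight. The same holds with rows and columns exchanged. Hence the maximal bounded faces are $B$ and nine faces with exactly two tight rows and two tight columns.

The polytope $B$ has dimension $4$ and volume $\frac18$. The ideal $J_B$ is generated by the $2$-minors, and $S/J_B$ has Betti numbers $(1,9,16,9,1)$. Each of the other nine faces is parametrized by a nonnegative $2\times2$ block with sum at most $1$, so it has volume $\frac1{24}$. If the first row and column are the non-tight ones, its ideal is the complete intersection $(x_{ij}-x_{i1}x_{1j}\mid 2\leqslant i,j\leqslant3)$. Therefore
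$$(k_0,\ldots,k_4)=\tfrac18(1,9,16,9,1)+\tfrac9{24}(1,4,6,4,1)=\left(\tfrac12,\tfrac{21}8,\tfrac{17}4,\tfrac{21}8,\tfrac12\right).$$
\end{exm}

\begin{rem}\label{char}
The limits $k_i$ can depend on $K$. Take the ideal of Example \ref{matrix} for a $5\times5$ matrix. A bounded face with $p\geqslant1$ non-tight rows and $q\geqslant1$ non-tight columns has dimension at most
$$25-pq-(10-p-q)=16-(p-1)(q-1).$$
So the Birkhoff polytope, of dimension $16$, contributes to $k_i$. By Hashimoto \cite{Ha}, the ideal of $2$-minors has a Betti number that is larger in characteristic $3$ than in characteristic $0$. By \eqref{koszul}, no Betti number of any $S/J_F$ is smaller in characteristic $3$.
\end{rem}

We turn to arbitrary monomial ideals. The next lemma lowers the leading coefficient on a single residue class.

\begin{lem}\label{dip}
Let $m\geqslant3$ and $\rho$ be integers, and let $0<\varepsilon<\frac13$ be rational. There are a monomial ideal $I\subset K[x,y,z]$ and a positive integer $c$ such that
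$$\mu(I^{(n)})=\begin{cases}(1-\varepsilon)\,c\,n+O(1)&\text{if }n\equiv\rho\pmod m,\\ c\,n+O(1)&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
For a monomial ideal $Q$ in $x$ and one other variable, let $X(Q)$ be the set of exponents of $x$ in its minimal generators.

Let $D=\{0=d_0<d_1<\cdots<d_s=M\}$ be a set of integers with $d_{k+1}-d_k\leqslant d_1$ for all $k<s$. Put $h_0=0$, $h_k=2^{k-1}$ for $k\geqslant1$, and $N=h_s$. Define
$$Q_D(x,y)=(g_0,\ldots,g_s),\qquad g_k=x^{d_k}y^{N-h_k}.$$
For $1\leqslant j\leqslant k<s$ we have $d_j+d_k\geqslant d_{k+1}$ and $h_j+h_k\leqslant h_{k+1}$. So $g_0g_{k+1}$ divides $g_jg_k$, and therefore $Q_D^n=(g_0,g_s)^{n-1}Q_D$. This ideal is generated by the monomials
$$x^{pM+d_k}y^{(n-p)N-h_k},\qquad 0\leqslant p<n,\quad 0\leqslant k\leqslant s.$$
Among these, the exponent of $y$ strictly decreases as the exponent of $x$ increases. Hence
\begin{equation}\label{stairs}
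X(Q_D^n)=\{0,M,\ldots,(n-1)M\}+D.
\end{equation}

Since $m\geqslant3$, we can choose $i,j\in\{1,\ldots,m-1\}$ with $i-j\equiv\rho\pmod m$. Let $1\leqslant b\leqslant a<w$ be integers, to be fixed below, and put
\begin{align*}
D_1&=\{0,w,\ldots,mw\}\cup\{iw+1,\ldots,iw+a\},\\
D_2&=\{0,w,\ldots,mw\}\cup\{jw+1,\ldots,jw+b\}.
\end{align*}
Both sets satisfy the condition above, with $d_1=w$. Let $Q'=Q_{D_2}(x,z)$, and let $z^{N'}$ be its minimal generator that is a power of $z$. Set
$$Q_1=Q_{D_1}(x,y),\qquad Q_2=x^wQ'+(z^{2N'}),\qquad I=Q_1\cap Q_2.$$
The powers of $Q_1$ and $Q_2$ are primary to $(x,y)$ and $(x,z)$ respectively, so $I^{(n)}=Q_1^n\cap Q_2^n$.

Every minimal generator $g\ne z^{N'}$ of $Q'$ is divisible by $x^w$, so $(x^wz^{N'})^2$ divides $z^{2N'}\cdot x^wg$. It follows that
$$Q_2^n=(z^{2N'},x^wz^{N'})^n+x^{wn}(Q')^n,$$
and hence
\begin{equation}\label{shifted}
X(Q_2^n)=\{0,w,\ldots,nw\}\cup\bigl(nw+X((Q')^n)\bigr).
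\end{equation}

For a fixed $\alpha$, membership of $x^\alpha y^\beta z^\gamma$ in $I^{(n)}$ is given by a lower bound on $\beta$ from $Q_1^n$ and a lower bound on $\gamma$ from $Q_2^n$. There is a minimal generator with exponent $\alpha$, necessarily unique, exactly when $\alpha=0$ or one of these bounds drops at $\alpha$. Thus
$$\mu(I^{(n)})=|X(Q_1^n)\cup X(Q_2^n)|.$$

By \eqref{stairs} and \eqref{shifted}, this union contains $(m+1)n+1$ multiples of $w$. Call the open interval $(kw,(k+1)w)$ block $k$. The set $X(Q_1^n)$ contains the first $a$ integers of each block $i+pm$, and $X(Q_2^n)$ contains the first $b$ integers of each block $n+j+pm$, where $0\leqslant p<n$. They have no further elements. The two lists of blocks are disjoint unless $n\equiv\rho\pmod m$, in which case they share $(1-\frac1m)n+O(1)$ blocks. So the required formula holds with
$$c=m+1+a+b,\qquad\text{provided that}\qquad\varepsilon=\frac{b(m-1)}{mc}.$$

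Write $\varepsilon=u/v$ with positive integers $u,v$. Take $b=mut$, $a=(m-1)vt-b-m-1$ and $w=a+1$. Then the last equality holds. Since $(m-1)v>3(m-1)u\geqslant2mu$, we have $a\geqslant b$ for large integers $t$.
\end{proof}

\begin{thm}\label{periodic}
Let $f\colon\N\to\R$ be periodic and not identically zero. There exist a monomial ideal $I$ in some polynomial ring over $K$ and an integer $k\geqslant 0$ with $\mu(I^{(n)})=f(n)n^k+O(n^{k-1})$ if and only if all values of $f$ are positive rational numbers.
\end{thm}

\begin{proof}
Suppose that $I$ and $k$ exist. Let $F$ be a bounded face of $\SP(I)$ of the largest dimension $d$. Lemma \ref{filtration} gives $\mu(I^{(n)})=O(n^d)$.

For a lower bound, choose a linear form $\omega$ whose minimum on $\SP(I)$ is attained exactly on $F$. Its coefficients are positive because $F$ is bounded. Let $(u_q,m_q)$ be finitely many generators of $\Sigma$. For $z\in nF$, write $(z,n)=\sum\lambda_q(u_q,m_q)$ with $\lambda_q\geqslant0$, and put $a=\sum\lceil\lambda_q\rceil u_q$. Then $x^a\in I^{(n)}$, and $a-z$ is bounded independently of $n$ and $z$.

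If $x^{a'}$ is a minimal generator of $I^{(n)}$ dividing $x^a$, then $\omega(a')\geqslant\omega(z)$. So $a-a'$ is bounded as well. Thus balls of a fixed radius around the exponents of the minimal generators cover $nF$. This gives $\mu(I^{(n)})\geqslant c\,n^d$ for some $c>0$ and all $n$. Hence $k=d$ and $f$ is positive. Its values are rational because $\mu(I^{(n)})$ is eventually an integer-valued quasi-polynomial.

Conversely, call $f$ \emph{realizable} if $I$ and $k$ exist. For monomial ideals $I$ and $J$ in disjoint sets of variables, we have $(IJ)^{(n)}=I^{(n)}J^{(n)}$, and so
$$\mu((IJ)^{(n)})=\mu(I^{(n)})\,\mu(J^{(n)}).$$
Products of realizable functions are therefore realizable. The ideal $(x,y)^a$ realizes the constant $a$, and $(x_0,\ldots,x_q)$ realizes $1/q!$. So every positive rational constant is realizable.

Let $f$ have positive rational values, and let $m\geqslant3$ be a period. Every rational number $p/q\leqslant1$, with $p,q$ positive integers, is a product of rational numbers in $(\frac23,1)$:
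$$\frac pq=\prod_{j=3p}^{3q-1}\frac j{j+1}.$$
Hence $f/\max f$ is a finite product of functions that equal $1-\varepsilon$ on one residue class modulo $m$ and $1$ elsewhere, with $0<\varepsilon<\frac13$ rational. Each of these is realizable by Lemma \ref{dip} and rescaling. Thus $f$ is realizable.
\end{proof}

\section{Applications}

We first consider the symbolic defect. The following lemma locates generators of $I^{(n)}$ that are not in $I^n$.

\begin{lem}\label{onface}
Let $I$ be square-free, let $F$ be a bounded face of $\SP(I)$, and let $a\in nF\cap\Z^r$ with $n\geqslant1$. Then $x^a$ is a minimal generator of $I^{(n)}$. If $x^a\in I^n$, then $a/n\in\conv(F\cap\Z^r)$.
\end{lem}

\begin{proof}
No column of $A_F$ is zero, so each $a-\e_j$ violates $A_Fz\geqslant nb_F$. This proves minimality. If $x^a\in I^n$, minimality forces $a=u_1+\cdots+u_n$ with $x^{u_q}\in I$. The average of the $u_q$ lies in the face $F$, so every $u_q$ lies in $F$.
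\end{proof}

\begin{thm}\label{defect}
Let $I$ be a square-free monomial ideal. Either $\sdef(I,n)=0$ for $n\gg0$, or $\sdef(I,n)=c\,n^k+O(n^{k-1})$ for some integer $k\geqslant0$ and some rational number $c>0$.
\end{thm}

\begin{proof}
We have
$$\sdef(I,n)=\mu(I^{(n)})-\dim_K\frac{I^n+\mi I^{(n)}}{\mi I^{(n)}}.$$
The last term is the Hilbert function of the subalgebra of $\Rees/\mi\Rees$ generated in degree one, so it is eventually a polynomial.

Suppose that the affine hull of every bounded face contains a lattice point. By \eqref{sum} and Lemma \ref{ehrhart}(2), $\sdef(I,n)$ is eventually a polynomial, and we are done.

Otherwise, choose a bounded face $G$ of the largest dimension $\gamma$ among those whose affine hull contains no lattice point. Applying Lemma \ref{ehrhart}(2) for all $j>\gamma$ in \eqref{sum}, we get
\begin{equation}\label{almost}
\sdef(I,n)=P(n)+O(n^\gamma)
\end{equation}
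for a polynomial $P$ with rational coefficients. It remains to show that $\deg P>\gamma$.

Let $F$ be a maximal bounded face containing $G$. By Lemma \ref{key}, $\aff(F)$ contains a lattice point. So $F\ne G$ and $\dim F>\gamma$. A vertex of $G$ is a non-integral vertex of $F$, and therefore lies outside $\conv(F\cap\Z^r)$. Hence $F\setminus\conv(F\cap\Z^r)$ contains a rational polytope $F'$ with $\aff(F')=\aff(F)$. By Lemmas \ref{onface} and \ref{ehrhart}(1),
$$\sdef(I,n)\geqslant E_{F'}(n)=\vol(F')\,n^{\dim F}+O(n^{\dim F-1}).$$
Comparing with \eqref{almost}, we see that $P$ has degree greater than $\gamma$ and a positive leading coefficient.
\end{proof}

Finally, let $G$ be a simple graph with at least one edge, and let
$$J(G)=\bigcap_{\{i,j\}\in E(G)}(x_i,x_j)$$
be its cover ideal. A matching $\{u_1,v_1\},\ldots,\{u_s,v_s\}$ is \emph{ordered} if $u_1,\ldots,u_s$ are pairwise non-adjacent and $\{u_i,v_j\}\in E(G)$ implies $i\leqslant j$. Let $\nu_o$ be the largest size of an ordered matching. Constantinescu and Varbaro \cite{CV} proved that $\dim(\Rees/\mi\Rees)=\nu_o+1$ for $J(G)$. For these ideals the inequalities of Corollary \ref{symmetry} are equalities.

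\begin{cor}
There is a positive rational number $c(G)$, independent of $K$, such that for all $i\geqslant0$,
$$\beta_i(J(G)^{(n)})=c(G)\binom{\nu_o}i\,n^{\nu_o}+O(n^{\nu_o-1}).$$
\end{cor}

\begin{proof}
By the result just quoted, $d=\nu_o$. Let $F$ be a bounded face of dimension $d$. The lattice $L_F$ is defined by equations of the forms $z_i+z_j=0$ and $z_j=0$. So it has a basis of $d$ vectors with entries $0,\pm1$ and pairwise disjoint supports. Hence $J_F$ is generated by $d$ binomials in disjoint sets of variables, and $\beta_i(S/J_F)=\binom di$. Theorem \ref{main} gives the formula with $c(G)=\sum_F\vol(F)$.
\end{proof}

\end{document}
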